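\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\avec}{\boldsymbol{a}}
\newcommand{\ind}{\mathbf{1}}

\title{Menus of Contracts for Exponentially Many Types:\\ Improper Learning via Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In a \emph{Bayesian principal-agent problem}, an agent with a private type takes one of $n$ hidden actions, and a principal pays according to which of $m$ outcomes occurs. Optimizing over deterministic contracts is $\mathsf{NP}$-hard, but Castiglioni, Marchesi, and Gatti proved that menus of \emph{randomized} contracts can be optimized in polynomial time. Their algorithm reads a list of all the types. Multi-dimensional private information rarely comes with such a list: $n$ independent binary costs already give $2^n$ types, and a prior accessed through samples may never show the same type twice.

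We prove that randomization overcomes $\mathsf{NP}$-hardness even when the types cannot be listed. For bounded payments, we compute exactly incentive-compatible menus of randomized contracts whose utility is at most $\epsilon$ below a benchmark. For \emph{product priors} of description size $I$, we match the optimal deterministic menu, of any size, in time $I^{O(\log(1/\epsilon))}$. We also match every polynomial-size menu of randomized contracts in quasi-polynomial time. For \emph{arbitrary priors} given by samples, and constant $n$ and $\epsilon$, we match the best menu of $k$ randomized contracts in time $m^{O(\log 2k)}$, which is optimal among statistical query algorithms. For unrestricted $n$, we match the best single contract in time $m^{\widetilde O(\sqrt n)}$. The main idea is to leave a convex relaxation unrounded: a pseudo-distribution over menus can itself be offered as a menu, in which the agent chooses how to condition it.

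\section{Introduction}

A principal who hires an agent usually observes neither what the agent does nor what the agent is able to do. Contract theory models the first difficulty with a hidden action and the second with a private \emph{type}, which specifies the cost and the outcome distribution of every action. The principal can respond with a single contract, or with a \emph{menu} from which the agent selects.

Both problems are hard to approximate when contracts are deterministic, even with a constant number of actions \citep{GSW21}. \citet{CMG22} found that the hardness disappears if menu entries may be lotteries over contracts. The optimal value can then be approached in time polynomial in the number of types.

The number of types, however, is exponential in the amount of private information. Consider a platform that pays freelancers, each of whom has their own cost and success profile for each of several ways of doing a job. The platform may have a record of past freelancers, or a model in which different skills are independent. In neither case can it enumerate the types, and the two obvious approaches fail for opposite reasons. Finding the best contract on a sample generalizes to new agents \citep{DFPS25}, but it is $\mathsf{NP}$-hard. Finding the best randomized menu on a sample is tractable, but the result is tailored to the sampled types.

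We show that tractability and generalization can be obtained together. Our algorithms are \emph{improper} in the sense of learning theory: they compete with a benchmark class of menus while outputting a menu from a larger class.

\subsection{Original Contributions}

Table~\ref{tab:results} lists our algorithms. To our knowledge, no approximation scheme was previously known for any of its rows when $m$ is large and the types are multi-dimensional and exponentially many, even against a single contract.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Prior & Benchmark & Running time & \\
\midrule
Product & all deterministic menus & $I^{O(\log(1/\epsilon))}$ & Theorem~\ref{thm:product}\\
Product & $k$ randomized contracts & $I^{\poly(\log(2k)/\epsilon)}$ & Theorem~\ref{thm:product}\\
Arbitrary & $k$ randomized contracts & $m^{O(n\log(2nk)/\epsilon^4)}\,\poly(I)$ & Theorem~\ref{thm:few}\\
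Arbitrary & $k$ deterministic contracts & $m^{\sqrt n\,\log(2n)\log(2k)\,\poly(1/\epsilon)}\,\poly(I)$ & Theorem~\ref{thm:sqrt}\\
\bottomrule
\end{tabular}
\caption{Time to obtain the benchmark's utility minus $\epsilon$, with payments in $[0,1]$.}
\label{tab:results}
\end{table}

Section~\ref{sec:negative} determines what can be asked. No efficient algorithm with a deterministic output can match even a single contract unless $\mathsf P=\mathsf{NP}$. For arbitrary priors, statistical query algorithms need complexity $m^{\Omega(\log k)}$ to match menus of size $k$ with two actions, and $m^{\Omega(\log n)}$ to match a single contract. Thus, the dependence on $k$ in the last two rows is tight for such algorithms, and the first row needs independence.

Section~\ref{sec:few} gives a linear programming algorithm for few actions. It introduces a device used throughout the paper, namely a \emph{concave} lower bound on the principal's utility that holds for every type, seen or unseen.

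Section~\ref{sec:framework} contains our main technique. We encode the unknown benchmark as a string of bits and relax the string to a sum-of-squares pseudo-distribution. The agent may ask any low-degree question about the string, and receives the pseudo-expected contract given the answer. If the string is genuine, then no question is worth more to the agent than the benchmark menu. It therefore suffices to exhibit, for each type, one question that approximately identifies that type's choice. Section~\ref{sec:sqrt} builds such questions with degree $\widetilde O(\sqrt n)$ for arbitrary priors. Section~\ref{sec:product} builds them for product priors, by exploiting the stability of the agent's choice under resampling.

Two consequences are worth stating. First, if some near-optimal menu has polynomially many entries, then we approach the \emph{unrestricted} optimum in quasi-polynomial time, both for product priors and for constant $n$. Second, selling $m$ items to a unit-demand buyer is a special case of the model, with one action per item, reward $1$, and cost equal to one minus the buyer's value. For arbitrarily correlated values in $[0,1]$ and fixed $\epsilon$, we thus match the revenue of the best item pricing in time $2^{\widetilde O(\sqrt m)}$.

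Our results have limits. Errors are additive, payments are bounded, and the exponents $\poly(1/\epsilon)$ are large. For explicitly listed types, the algorithm of \citet{CMG22} is stronger. We leave open the gap between $\log n$ and $\sqrt n$, and whether randomized menus of unrestricted size can be matched under product priors.

\subsection{Related Works}

\paragraph{Works on Bayesian Contract Design.}
The computational study of typed agents began with \citet{GSW21}, \citet{CMG21}, and \citet{ADT21}. The closest work to ours is \citep{CMG22}, which also gives an additive PTAS for deterministic menus with constant $m$. \citet{GHWX22} extend the tractability of randomized mechanisms to more general principal-agent problems, again with listed types. \citet{BCC25} give an additive PTAS for a continuum of \emph{single-dimensional} types. For unit-demand pricing with independent values, approximation schemes go back to \citet{CD11}.

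\paragraph{Works on Learning from Samples.}
\citet{DFPS25} prove that polynomially many samples suffice for bounded contracts and menus of bounded size, and that unbounded contracts are not learnable. Their algorithms for these classes call an optimization oracle. For selling goods, \citet{DHN14} show that unrestricted menus need exponentially many samples, and \citet{BB23} learn short menus by enumerating a discretization.

\paragraph{Sources of Our Techniques.}
Moving contracts toward the rewards to repair incentives is an idea of \citet{DRT21}, applied to menus by \citet{CMG22}. Sparsification by sampling follows \citet{LMM03}. Pseudo-distributions come from the sum-of-squares hierarchy \citep{Las01,Par00}. Improper learning with low-degree polynomials and with semidefinite relaxations appears in \citep{KKMS08} and \citep{Chr14}, respectively. Lemma~\ref{lem:max} is modeled on quantum maximum finding \citep{DH96}. Lemma~\ref{lem:approx} uses truncated inclusion-exclusion \citep{LN90} and the analyticity of Markov semigroups \citep{Ste70}, in the spirit of \citet{MN14}.

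\section{Preliminaries}\label{sec:prelim}

\subsection{The Bayesian Principal-Agent Problem}

There is a set $\Omega$ of $m\ge2$ outcomes with rewards $r\in[0,1]^m$, and a set $A$ of $n$ actions. A type $\theta$ assigns to each $a\in A$ an outcome distribution $F_{\theta,a}$ and a cost $c_{\theta,a}\in[0,1]$, with at least one cost equal to zero. The rewards and each type are rational and can be written with at most $I$ bits.

A \emph{contract} is a vector $p\in[0,1]^m$.\footnote{Payments in $[0,H]$, for $H\geq 1$, are handled by rescaling, which replaces $\epsilon$ with $\epsilon/H$.} Under action $a$, the agent gets $F_{\theta,a}\cdot p-c_{\theta,a}$ and the principal gets $F_{\theta,a}\cdot(r-p)$. The agent's best-response utility is
\[
u_\theta(p)=\max_{a\in A}\{F_{\theta,a}\cdot p-c_{\theta,a}\}\in[0,1].
\]
This function is convex, nondecreasing, and $1$-Lipschitz in $\ell_\infty$, and $u_\theta(0)=0$.

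The type is drawn from a prior $\mu$. An \emph{arbitrary prior} is accessible only through independent samples. In a \emph{product prior}, $A$ is partitioned into $b$ blocks, and the data $\theta_1,\dots,\theta_b$ of the blocks are independent. The distribution of each $\theta_i$ is given as a list of possible values, called \emph{atoms}, with their probabilities. In this case, $I$ also bounds the size of these lists. Listed types correspond to $b=1$, and independent actions to $b=n$.

\subsection{Menus and Benchmarks}

A \emph{menu} $\Gamma$ is a set of distributions over contracts, called \emph{entries}. It is \emph{deterministic} if they are point masses. The agent selects an entry, sees a contract drawn from it, and best responds. The resulting utility is
\[
V_\theta(\Gamma)=\max_{\gamma\in\Gamma}\E_{p\sim\gamma}[u_\theta(p)].
\]
Assigning to every reported type one of its favorite entries gives a \emph{dominant-strategy incentive compatible} (DSIC) menu. We write $U(\Gamma)$ for the principal's expected utility, with ties broken in the principal's favor.

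Fix $\epsilon\in(0,1/2]$. An algorithm \emph{matches} a class of menus if, with probability at least $0.9$, it outputs a DSIC menu with utility at least $U(\Gamma)-\epsilon$ for every $\Gamma$ in the class. The output is a procedure that draws the contract for a reported type. Our time bounds cover both its construction and its expected running time.

Throughout, $\alpha=1/\lceil C/\epsilon\rceil$ for a large absolute constant $C$, and $\beta=\alpha^2$. It thus suffices to lose $O(\alpha)$. Let $p^\alpha=(1-\alpha)p+\alpha r$, let $\Gamma^\alpha$ be obtained by shifting all the contracts of $\Gamma$ in this way, and let
\[
\Delta_\theta(\Gamma)=\frac{V_\theta(\Gamma^\alpha)-V_\theta(\Gamma)}{\alpha}\in[-1,1].
\]
The following variant of \citep[Lemma~1]{CMG22} lets us work only with the agent's utilities.

\begin{lemma}\label{lem:shift}
For every menu, $U(\Gamma)\le\E_\theta\Delta_\theta(\Gamma)$. Moreover, if type $\theta$ selects from $\Gamma^\alpha$ an entry within $\delta$ of its favorite one and then best responds, the principal gets at least $\Delta_\theta(\Gamma)-\alpha-\delta/\alpha$.
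\end{lemma}
\begin{proof}
Suppose that an entry and a rule for choosing actions give $x$ to the agent and $y\le1$ to the principal. After the shift, they give $x+\alpha y$ and $(1-\alpha)y$. The agent's behavior under $\Gamma$ has $x=V_\theta(\Gamma)$ and $x+\alpha y\le V_\theta(\Gamma^\alpha)$, which proves the first claim. The behavior in the second claim has $x\le V_\theta(\Gamma)$ and $x+\alpha y\ge V_\theta(\Gamma^\alpha)-\delta$. Hence, $y\ge\Delta_\theta(\Gamma)-\delta/\alpha$, and $(1-\alpha)y\ge y-\alpha$.
\end{proof}

We also need two standard facts about sampling.

\begin{lemma}\label{lem:sample}
\emph{(i)} Let each $X_{p,a}$, for $a\in[n]$, be the difference between an average of $s$ independent $[0,1]$-valued variables and its mean. For fixed distributions $\gamma_1,\dots,\gamma_k$ over the index $p$,
\[
\E\Big[\max_{j}\E_{p\sim\gamma_j}\max_a|X_{p,a}|\Big]\le\sqrt{\ln(2nk)/(2s)}.
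\]
\emph{(ii)} Let $\Psi(\cdot,\theta)$ be $\Lambda$-Lipschitz and bounded by $\Lambda$ on a subset of $[-1,1]^D$. With probability $0.9$, its average over $\poly(D,\Lambda,1/\alpha)$ sampled types is everywhere within $\alpha$ of its expectation.
\end{lemma}
\begin{proof}
If $Y$ is the maximum in (i), the inequalities of Jensen and Hoeffding give $e^{\lambda\E Y}\le2nk\,e^{\lambda^2/(8s)}$. Optimize over $\lambda>0$. For (ii), apply Hoeffding's inequality on an $\alpha/(3\Lambda)$-net.
\end{proof}

\section{Two Negative Results That Delimit the Problem}\label{sec:negative}

We first observe that randomization is necessary in all our algorithms. The proof adapts a pricing reduction of \citet{GHK05}; see also \citep{GSW21}.

\begin{proposition}
For some constant $\epsilon>0$, it is $\mathsf{NP}$-hard to find a deterministic menu whose utility is at least that of the best single contract minus $\epsilon$, even with listed types and $n=3$.
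\end{proposition}
\begin{proof}
Take a cubic graph $(V,E)$. The outcomes are the vertices, with reward $1$, and $\bot$, with reward $0$. The prior is uniform over $V\cup E$. Every type can produce $\bot$ at no cost. Type $v$ can also produce $v$ at no cost, and an edge can produce either endpoint at cost $1/2$. Paying $1/2$ on a minimum vertex cover $C^*$ yields $|V|+(|E|-|C^*|)/2$, summed over the types.

Given a deterministic menu, let $C$ be the set of vertices on which some entry pays at least $1/2$. Type $v$ yields at most $1-\ind[v\in C]/2$. An edge yields at most $1/2$, and at most $0$ if $C$ does not cover it. Adding an endpoint of each uncovered edge gives a cover $C'$ such that the sum is at most $|V|+(|E|-|C'|)/2$. Since $|E|=3|V|/2$ and $|C^*|\ge|V|/2$, a loss of $\epsilon$ implies $|C'|\le(1+10\epsilon)|C^*|$. Vertex cover on cubic graphs is $\mathsf{APX}$-hard \citep{AK00}.
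\end{proof}

The next result allows any DSIC output. A \emph{statistical query} of tolerance $\kappa\le1$ is a function $\phi$ from types to $[-1,1]$, and it is answered with any value within $\kappa$ of $\E_\mu\phi$ \citep{Kea98}. The construction is a planted constraint satisfaction problem, as in \citep{FPV15}.

\begin{theorem}\label{thm:sq}
Let $s$ be a multiple of $10$, $M\ge2$, $m=2sM+1$, and $\epsilon=1/50$. Suppose that an algorithm for arbitrary priors makes $Q$ statistical queries of tolerance $\kappa$ and matches either \emph{(a)} menus of $k=2^{s/2}$ deterministic contracts when $n=2$, or \emph{(b)} single contracts when $n=2^{s/2}+1$. Then, $(Q+2500)/\kappa^2\ge0.9\,M^{s/10}$.
\end{theorem}

For $M\ge s$, the bound is $m^{\Omega(\log k)}$ in case (a) and $m^{\Omega(\log n)}$ in case (b). For $M=2$, it shows that matching all deterministic menus has complexity $2^{\Omega(m)}$, even with two actions.

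\begin{proof}
\emph{Construction.} A Hamming ball of radius $s/10$ in $\mathbb F_2^s$ has fewer than $2^{s/2}$ points. By the Gilbert--Varshamov bound, there is a linear code $C$ of dimension $s/2$ whose dual has minimum distance at least $s/10$. By counting, some vector is farther than $s/10$ from $C$, and so some $v$ is at distance exactly $s/10$.

The outcomes are the elements of $[s]\times[M]\times\mathbb F_2$, with reward $1$, and $\bot$, with reward $0$. For $i\in[M]^s$ and $x\in\mathbb F_2^s$, let $F^{i,x}$ be uniform over $\{(g,i_g,x_g):g\in[s]\}$. A type is a triple $(i,x,\lambda)$ with $\lambda\in\{\mathsf H,\mathsf L\}$. It can produce $\bot$ at no cost, or it can \emph{work}, at cost $1/2$ if $\lambda=\mathsf H$ and $9/20$ otherwise. In case (a), the only working action has distribution $F^{i,x}$. In case (b), there is one with distribution $F^{i,x+w}$ for every $w\in C$.

Under the prior $\mu_0$, the components are independent, $i$ and $x$ are uniform, and $\Pr[\mathsf H]=1/11$. For $z\in\mathbb F_2^{s\times M}$, let $y=(x_g+z_{g,i_g})_{g\in[s]}$. The prior $\mu_z$ differs from $\mu_0$ only in that $y$ is uniform over $C$ given $\mathsf H$, and over $v+C$ given $\mathsf L$.

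\emph{Completeness.} Let $p^w$ pay $1/2$ on the outcomes $(g,j,e)$ with $e+z_{g,j}=w_g$, and nothing elsewhere. Offer $\{p^w:w\in C\}$ in case (a) and $p^0$ in case (b). The best expected payment for working is $(1-\mathrm{dist}(y,C)/s)/2$, which equals the cost under $\mu_z$. Thus, all types work, and the principal gets $\frac1{11}\cdot\frac12+\frac{10}{11}\cdot\frac{11}{20}=\frac12+\frac1{22}$.

\emph{Soundness.} Given a DSIC menu, let $\pi(i,x)$ be the probability that $(i,x,\mathsf H)$ works. This type yields at most $\pi/2$. Type $(i,x,\mathsf L)$ can imitate it and obtain at least $\pi/20$, and so it yields at most $11/20-\pi/20$. These upper bounds define a function $\phi^*$ with values in $[0,1]$ and $\E_{\mu_0}\phi^*=1/2$.

We claim that every query satisfies $\E_z(\E_{\mu_z}\phi-\E_{\mu_0}\phi)^2\le M^{-s/10}$ for uniform $z$. By convexity, we may condition on $\lambda$. The density of $\mu_z$ with respect to $\mu_0$ is then $\sum_{u\in C^\perp}\pm(-1)^{u\cdot y}$, with signs that depend only on $u$ and $\lambda$, and with the term $u=0$ equal to $1$. Let $\phi_u(i)=\E_x[\phi(i,x,\lambda)(-1)^{u\cdot x}]$. The difference of expectations is
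\[
\sum_{u\in C^\perp\setminus\{0\}}\pm\,\E_i\Big[\phi_u(i)\prod_{g:u_g=1}(-1)^{z_{g,i_g}}\Big].
\]
For distinct pairs $(u,(i_g)_{g:u_g=1})$, the products are orthonormal functions of $z$. Hence, the second moment is at most $\sum_{u}M^{-|u|}\E_i\phi_u(i)^2\le M^{-s/10}$, by Parseval's identity.

Fix the algorithm's randomness, and consider the run in which all answers are expectations under $\mu_0$. Its queries and its function $\phi^*$ do not depend on $z$. By Chebyshev's inequality, except for a fraction $(Q/\kappa^2+2500)M^{-s/10}$ of the strings $z$, these answers are legal for $\mu_z$ and $\E_{\mu_z}\phi^*\le\frac12+\frac1{50}$. The algorithm then fails, since $\frac1{50}<\frac1{22}-\epsilon$.
\end{proof}

\begin{remark}
A quasi-polynomial algorithm for all $n$ would have consequences in learning theory. Encode a nonzero Boolean example $x$ with label $y$ as the type that produces $\bot$ at no cost, or any outcome $j$ with $x_j=1$ at cost $y/2$ and with reward $1$. If type $(x,1)$ works with probability $\pi(x)$, the imitation argument bounds the principal's utility by $\Pr[y=0]+(\Pr[y=1]-\E|\pi(x)-y|)/2$. Paying $1/2$ on the variables of a monotone disjunction attains this bound, with $\pi$ equal to that disjunction. Thus, matching single contracts agnostically learns disjunctions with excess error $2\epsilon$. The best published time that we know for this task is $2^{\widetilde O(n^{1/3})}$ \citep{DKR25}.
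\end{remark}

\section{Arbitrary Priors: An Additive PTAS with a Constant Number of Actions}\label{sec:few}

Let $s=\lceil\ln(2nk)/\beta^2\rceil$. A \emph{sketch} $\tau$ of $\theta$ contains, for each action, $s$ independent outcomes from $F_{\theta,a}$ and the cost rounded down to a multiple of $\beta$. We identify it with the type that has the corresponding empirical distributions and rounded costs. There are $m^{O(n\log(2nk)/\epsilon^4)}$ possible sketches.

We optimize over menus $M(x,y)$ with one entry per sketch. For every $\tau$ and $a$, the variables are $x_{\tau,a}\ge0$ and $y_{\tau,a}\in[0,x_{\tau,a}]^m$, with $\sum_ax_{\tau,a}=1$. Entry $\tau$ gives the contract $y_{\tau,a}/x_{\tau,a}$ with probability $x_{\tau,a}$. Therefore,
\[
V_\theta(M(x,y))=\max_\tau\sum_a\max_{a'}\{F_{\theta,a'}\cdot y_{\tau,a}-c_{\theta,a'}x_{\tau,a}\}
\]
is convex in $(x,y)$. In the shifted menu, the agent can draw a sketch of their own type, select that entry, and take action $a$ under its $a$-th contract. This gives them
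\[
W_\theta(x,y)=\E_{\tau\mid\theta}\sum_a\big[F_{\theta,a}\cdot((1-\alpha)y_{\tau,a}+\alpha x_{\tau,a}r)-c_{\theta,a}x_{\tau,a}\big],
\]
which is linear. Hence, $\Psi(x,y,\theta)=(W_\theta(x,y)-V_\theta(M(x,y)))/\alpha$ is a concave lower bound on $\Delta_\theta(M(x,y))$.

\begin{lemma}\label{lem:sketch}
For every menu $\Gamma$ with $k$ entries, some $(x,y)$ satisfies $\Psi(x,y,\theta)\ge\Delta_\theta(\Gamma)-3\alpha$ for all $\theta$.
\end{lemma}
\begin{proof}
For each $\tau$, let $\gamma\in\Gamma$ be the entry that type $\tau$ prefers after the shift, and let $a(p)$ be its best response to $p^\alpha$. Set $x_{\tau,a}=\Pr_{p\sim\gamma}[a(p)=a]$ and $y_{\tau,a}=\E_{p\sim\gamma}[p\,\ind[a(p)=a]]$. This replaces groups of contracts with their averages. By convexity of $u_\theta$, we have $V_\theta(M(x,y))\le V_\theta(\Gamma)$.

Let $e(\tau)=\max_{\gamma\in\Gamma}\E_{p\sim\gamma}\max_a|(F_{\tau,a}-F_{\theta,a})\cdot p^\alpha|$. When $\tau$ is a sketch of $\theta$, we have $V_\tau(\Gamma^\alpha)\ge V_\theta(\Gamma^\alpha)-e(\tau)$. By copying the behavior of $\tau$, type $\theta$ gets at least $V_\tau(\Gamma^\alpha)-e(\tau)-\beta$. Lemma~\ref{lem:sample}(i) gives $\E\,e(\tau)\le\beta$, and so $W_\theta(x,y)\ge V_\theta(\Gamma^\alpha)-3\beta$.
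\end{proof}

\begin{theorem}\label{thm:few}
For arbitrary priors, menus of $k$ randomized contracts can be matched in time $m^{O(n\log(2nk)/\epsilon^4)}\poly(I)$. The output menu is listed explicitly.
\end{theorem}
\begin{proof}
The function $\Psi$ is bounded by $2/\alpha$ and is $O(n/\alpha)$-Lipschitz. Draw the samples required by Lemma~\ref{lem:sample}(ii), and maximize the empirical average of $\Psi$, which is a linear program. Output $M(x,y)^\alpha$, assigning to each report its favorite entry. By Lemmas~\ref{lem:shift} and~\ref{lem:sketch}, the utility is at least $U(\Gamma)-6\alpha$ for every benchmark $\Gamma$.
\end{proof}

The prior is used only to maximize the expectation of a bounded concave function. This can also be done with polynomially many statistical queries of inverse-polynomial tolerance, where the polynomials are in the size of the program \citep{FGV17}. For constant $n$ and small constant $\epsilon$, Theorems~\ref{thm:sq} and~\ref{thm:few} therefore give the same exponent $\Theta(\log k)$.

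\section{How to Offer a Pseudo-Distribution as a Menu}\label{sec:framework}

With many actions, there are too many sketches. We replace the list of entries with a convex set of entries that has a short description.

The degree of a function on $\{0,1\}^N$ is that of its multilinear polynomial. Let $\Sigma_d$ be the cone of sums of squares of functions of degree at most $d$, so that $\Sigma_d\Sigma_e\subseteq\Sigma_{d+e}$. Every nonnegative affine function is in $\Sigma_1$, as it is a nonnegative combination of $1$, $z_i=z_i^2$, and $1-z_i=(1-z_i)^2$.

Fix integers $d,S\ge1$ and $R\ge2$, and a set $J$ of \emph{slots}. We think of $z\in\{0,1\}^N$ as \emph{advice} about the benchmark. Each slot $j$ holds $S$ contracts $p^{j,1}(z),\dots,p^{j,S}(z)$. Every payment equals $\beta$ times the number of ones in a dedicated group of $1/\beta$ bits, and so any contract can be stored after rounding it down by at most $\beta$. The advice may contain further bits. Running times will be polynomial in
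\[
Z=I\,(N+1)^d\,n^S R/\alpha.
\]

A \emph{plan} $\avec\in A^S$ specifies an action for each contract in a slot. A \emph{message} is a family $\sigma=(\sigma_{j,\avec})$ of functions in $\Sigma_d$ whose sum $\bar\sigma$ has average at most $R$ over $\{0,1\}^N$. Intuitively, $\sigma_{j,\avec}(z)$ is the probability of choosing slot $j$ and plan $\avec$ when the advice is $z$. For $t\in\{0,\alpha\}$, let
\[
w^t_{\theta,j,\avec}=\frac1S\sum_{i=1}^S\Big[F_{\theta,a_i}\cdot\big((1-t)p^{j,i}+tr\big)-c_{\theta,a_i}\Big],\qquad
W^t_\theta(\sigma)=\sum_{j,\avec}\sigma_{j,\avec}\,w^t_{\theta,j,\avec}.
\]
Both are functions of $z$. The first is affine, with values in $[-1,1]$.

Let $\mathcal L$ be the convex set of \emph{pseudo-expectations}: linear functionals $L$ on functions of degree at most $4d$ that satisfy $L[1]=1$ and are nonnegative on $\Sigma_{2d}$. Evaluation at a point $z$ is one of them. Define $\rho(L,\sigma)=L[(\bar\sigma-1)^2]$. The Cauchy--Schwarz inequality gives $L[\bar\sigma]\le1+\sqrt{\rho(L,\sigma)}$. We call $\sigma$ \emph{valid} for $L$ if $\rho(L,\sigma)\le\beta^2$.

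\begin{definition}
The menu $M_L$ has one entry for each valid message $\sigma$. The entry draws $(j,\avec)$ with probability $L[\sigma_{j,\avec}]/(1+\beta)$, draws $i\in[S]$ uniformly, and gives the contract $L[\sigma_{j,\avec}\,p^{j,i}]/L[\sigma_{j,\avec}]$. With the remaining probability, it gives the zero contract.
\end{definition}

These contracts are in $[0,1]^m$, because $\sigma_{j,\avec}\,p^{j,i}_\omega$ and $\sigma_{j,\avec}(1-p^{j,i}_\omega)$ belong to $\Sigma_{d+1}\subseteq\Sigma_{2d}$.

A \emph{decoder} maps each type $\theta$ in the support of the prior to a message $\sigma^\theta$, whose coefficients can be computed in time $\poly(Z)$. The agent is not required to use it. It serves only to define the objective
\begin{align*}
\overline V(L,\theta)&=\beta+\max_{\sigma}\Big\{L[W^0_\theta(\sigma)]-\frac{\rho(L,\sigma)}\beta\Big\},\\
\Psi(L,\theta)&=\frac{L[W^\alpha_\theta(\sigma^\theta)]-\beta-\overline V(L,\theta)}\alpha-\frac{4\rho(L,\sigma^\theta)}{\beta^2}.
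\end{align*}
The maximum is over \emph{all} messages, a set that does not depend on $L$. Hence, $\overline V$ is convex and $\Psi$ is concave in $L$.

\begin{lemma}\label{lem:sound}
For every $L\in\mathcal L$ and every $\theta$, it holds that $\Psi(L,\theta)\le\Delta_\theta(M_L)$.
\end{lemma}
\begin{proof}
First, we show that $V_\theta(M_L)\le\overline V(L,\theta)$. Take a valid $\sigma$. For each $(j,\avec)$, let $\avec'$ be the plan of best responses to the $S$ corresponding contracts. Moving each $\sigma_{j,\avec}$ to position $(j,\avec')$, and adding functions that land in the same position, gives a message $\sigma'$ with the same sum. The agent's utility from the entry is $L[W^0_\theta(\sigma')]/(1+\beta)\ge0$. This is at most $L[W^0_\theta(\sigma')]\le\overline V(L,\theta)$, since $\rho(L,\sigma')\le\beta^2$.

Suppose that $\sigma^\theta$ is valid. In $M_L^\alpha$, the agent can select it and follow the drawn plan. This gives at least $L[W^\alpha_\theta(\sigma^\theta)]/(1+\beta)\ge L[W^\alpha_\theta(\sigma^\theta)]-\beta$, where we use $L[W^\alpha_\theta(\sigma^\theta)]\le L[\bar\sigma^\theta]\le1+\beta$. The claim follows.

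Otherwise, $\rho=\rho(L,\sigma^\theta)>\beta^2$. We have $\overline V(L,\theta)\ge L[W^0_\theta(\sigma^\theta)]-\rho/\beta$. Since $w^\alpha-w^0\le\alpha$, we also have $L[W^\alpha_\theta(\sigma^\theta)-W^0_\theta(\sigma^\theta)]\le\alpha(1+\sqrt\rho)$. Therefore,
\[
\Psi(L,\theta)\le1+\sqrt\rho+\frac\rho{\alpha\beta}-\frac{4\rho}{\beta^2}\le-\frac\rho{\beta^2}\le-1\le\Delta_\theta(M_L),
\]
as each of the first three terms is at most $\rho/\beta^2$.
\end{proof}

A finite menu is \emph{$S$-uniform} if each entry is uniform over $S$ contracts, possibly with repetitions. The $1$-uniform menus are the deterministic ones.

\begin{definition}\label{def:track}
A decoder \emph{tracks} an $S$-uniform menu $\Gamma$ if, for some advice $z$:
\begin{enumerate}
\item[(i)] each slot holds an entry of $\Gamma$, with payments rounded down;
\item[(ii)] $\E_\theta\,W^\alpha_\theta(\sigma^\theta)(z)\ge\E_\theta V_\theta(\Gamma^\alpha)-4\beta$;
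\item[(iii)] $\E_\theta(\bar\sigma^\theta(z)-1)^2\le\beta^3$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:complete}
If the decoder tracks $\Gamma$, then $\max_{L\in\mathcal L}\E_\theta\Psi(L,\theta)\ge\E_\theta\Delta_\theta(\Gamma)-11\alpha$.
\end{lemma}
\begin{proof}
Let $L$ be evaluation at $z$, and let $V=V_\theta(\Gamma)\in[0,1]$. By (i), $w^0_{\theta,j,\avec}(z)\le V$ for all $j$ and $\avec$. Thus,
\[
\overline V(L,\theta)\le\beta+\max_{x\ge0}\{xV-(x-1)^2/\beta\}\le V+2\beta.
\]
Together with (ii) and (iii), this gives $\E_\theta\Psi(L,\theta)\ge\E_\theta\Delta_\theta(\Gamma)-7\beta/\alpha-4\beta$.
\end{proof}

It remains to optimize $L$ and to run the menu. Semidefinite programs can only be solved approximately, so exact incentive compatibility takes one more step. The next lemma is proved in Appendix~\ref{app:compute}.

\begin{lemma}\label{lem:compute}
In time $\poly(Z)$, and with probability $0.9$, one can find $L\in\mathcal L$ that maximizes $\E_\theta\Psi(L,\theta)$ up to $3\alpha$. Given $L$, one can run in time $\poly(Z)$ a DSIC menu with utility at least $\E_\theta\Delta_\theta(M_L)-4\alpha$.
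\end{lemma}

Combining Lemmas~\ref{lem:sound}, \ref{lem:complete}, and~\ref{lem:compute}, we obtain the following.

\begin{theorem}\label{thm:framework}
Given a decoder, one can compute in time $\poly(Z)$, with probability $0.9$, a DSIC menu whose utility is at least $\E_\theta\Delta_\theta(\Gamma)-18\alpha\ge U(\Gamma)-18\alpha$ for every menu $\Gamma$ that the decoder tracks.
\end{theorem}

\section{Arbitrary Priors: A Subexponential Algorithm with Any Number of Actions}\label{sec:sqrt}

For arbitrary priors, the decoder must locate the best of $n$ actions for every value of the advice. Degree about $\sqrt n$ suffices, as we prove in Appendix~\ref{app:max}.

\begin{lemma}\label{lem:max}
Let $f_1,\dots,f_n:\{0,1\}^N\to[0,1]$ be affine. For some $d=O(\sqrt n\,\beta^{-7/2}\log(n/\beta))$, there are $\pi_1,\dots,\pi_n\in\Sigma_d$ such that, at every point,
\[
\sum_a\pi_a=1\qquad\text{and}\qquad\sum_a\pi_af_a\ge\max_af_a-\beta.
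\]
They can be computed in time polynomial in $(N+1)^d$ and in the size of the $f_a$.
\end{lemma}

\begin{theorem}\label{thm:sqrt}
For arbitrary priors, menus of $k$ deterministic contracts can be matched in time $m^{\sqrt n\log(2n)\log(2k)\poly(1/\epsilon)}\poly(I)$.
\end{theorem}
\begin{proof}
Let $S=1$, $R=2$, $s=\lceil2\ln(2k)/\beta^2\rceil$, and $J=\Omega^s$, so that $N=m^{s+1}/\beta$. Write $F^s_{\theta,a}$ for the distribution of $s$ independent outcomes from $F_{\theta,a}$. The function $g_a=\sum_{j\in J}F^s_{\theta,a}(j)\,w^\alpha_{\theta,j,a}$ is affine, with values in $[-1,1]$. Apply Lemma~\ref{lem:max} to $f_a=(1+g_a)/2$, and define
\[
\sigma^\theta_{j,a}=F^s_{\theta,a}(j)\,\pi_a.
\]
Then, $\bar\sigma^\theta=1$ and $W^\alpha_\theta(\sigma^\theta)=\sum_a\pi_ag_a\ge\max_ag_a-2\beta$.

Given a menu $\Gamma$ of $k$ contracts, let slot $j$ hold the one with the largest average payment on the outcomes listed in $j$. By Lemma~\ref{lem:sample}(i), drawing $j\sim F^s_{\theta,a}$ gives action $a$ an expected payment of at least
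\[
\max_{p\in\Gamma}F_{\theta,a}\cdot p-2\sqrt{\ln(2k)/(2s)}\ \ge\ \max_{p\in\Gamma}F_{\theta,a}\cdot p-\beta.
\]
Rounding loses at most another $\beta$, and so $\max_ag_a\ge V_\theta(\Gamma^\alpha)-2\beta$. Thus, the decoder tracks $\Gamma$, and Theorem~\ref{thm:framework} applies.
\end{proof}

\section{Product Priors: How to Match Every Deterministic Menu Efficiently}\label{sec:product}

We now prove our main result. Under a product prior, the agent's choice is well approximated by a function of low order in the blocks, and the coefficients of this function can be stored in the advice. The approximation is only accurate on average, which is why Section~\ref{sec:framework} allows $\bar\sigma\neq1$.

A \emph{witness} is a tuple $h=((x_1,a_1),\dots,(x_S,a_S))$, where $x_i$ is an atom and $a_i$ is an action in its block. It is \emph{available} to $\theta$ if $\theta$ contains all its atoms. The set $H$ of witnesses has size at most $I^S$.

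Fix an $S$-uniform menu $\Gamma$, of any size. The \emph{value} of $h$ is the maximum, over the entries $(p^1,\dots,p^S)$ of $\Gamma$, of
\[
\frac1S\sum_{i=1}^S\big[F_{x_i,a_i}\cdot(p^i)^\alpha-c_{x_i,a_i}\big].
\]
Order the witnesses by value, with ties broken once and for all. Let $h(\theta)$ be the highest one available to $\theta$. Its value is $V_\theta(\Gamma^\alpha)$. Let $\psi(\theta)\in\mathbb R^H$ be the indicator vector of $h(\theta)$.

We say that a function $\varphi$ from types to $\mathbb R^H$ has \emph{order} $q$ if
\[
\varphi_h(\theta)=\sum_{T\subseteq[b],\,|T|\le q}\varphi_{h,T}(\theta_T),\qquad|\varphi_{h,T}|\le2^q.
\]
Let $\widetilde\varphi(\theta)$ be $\varphi(\theta)$ with the coordinates of the unavailable witnesses set to zero. For a vector-valued $f$, write $\|f\|_4=(\E_\theta|f(\theta)|^4)^{1/4}$, where $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{lem:approx}
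For every $\eta\in(0,1/2)$, there is a function $\varphi$ of order $q$ with $\|\widetilde\varphi-\psi\|_4\le\eta$. Here, $q=O(\log(1/\eta))$ if $S=1$, and $q=\poly(S/\eta)$ in general. The order $q$ depends only on $S$ and $\eta$.
\end{lemma}
\begin{proof}
\emph{The case $S=1$.} Only the highest witness of each atom can be $h(\theta)$, and these witnesses induce an order $\succ$ on the atoms. Mark atoms from the top until the sum of their probabilities reaches $\lambda=\ln(2/\eta^4)$, or until all are marked. The number $X$ of marked atoms in $\theta$ is a sum of independent Bernoulli variables with mean at most $\lambda+1$, and $\Pr[X=0]\le e^{-\lambda}$.

If $h$ is the highest witness of a marked atom $x$, let
\[
\varphi_h(\theta)=\sum_{|T|\le q}(-1)^{|T|}\prod_{i\in T}\ind[\theta_i\succ x].
\]
Let $\varphi_h=0$ otherwise. When exactly $t$ atoms of $\theta$ are above $x$, the sum is $\sum_{l\le q}(-1)^l\binom tl$. This equals $1$ for $t=0$, vanishes for $1\le t\le q$, and never exceeds $2^t$ in absolute value. Hence, $\widetilde\varphi=\psi$ when $1\le X\le q+1$, and $|\widetilde\varphi-\psi|^2\le4^X$ always. It follows that
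\[
\|\widetilde\varphi-\psi\|_4^4\le e^{-\lambda}+2^{-q}\,\E\,32^X\le\eta^4/2+2^{-q}e^{31(\lambda+1)},
\]
which is at most $\eta^4$ for some $q=O(\log(1/\eta))$.

\emph{The general case.} Let $\psi=\sum_{T\subseteq[b]}\psi_T$ be the Efron--Stein decomposition \citep[Chapter~8]{OD14}. The terms are orthogonal, $\psi_T$ depends only on $\theta_T$, and its coordinates are bounded by $2^{|T|}$. For $\zeta\in\mathbb C$, let $P_\zeta$ be the operator that multiplies the term of each set $T$ by $\zeta^{|T|}$. If $\zeta\in[0,1]$, then $P_\zeta\psi(\theta)=\E[\psi(\theta')\mid\theta]$, where $\theta'$ resamples each block independently with probability $1-\zeta$.

First, $\psi$ is stable under resampling. If $h(\theta)$ is higher than $h(\theta')$, then it is not available to $\theta'$, and so one of its at most $S$ blocks was resampled. By symmetry, $\Pr[h(\theta)\ne h(\theta')]\le2S(1-\zeta)$. Jensen's inequality gives
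\begin{equation}\label{eq:stable}
\|\psi-P_\zeta\psi\|_4^4\le8S(1-\zeta)\qquad\text{for }\zeta\in[0,1].
\end{equation}

Second, we have
\begin{equation}\label{eq:sector}
\|P_{e^{-t}}\psi\|_4\le1\qquad\text{whenever }|\arg t|\le\pi/4.
\end{equation}
To see this, consider $P_{\exp(-t(\xi))}$, where $t(\xi)=|t|e^{2\mathrm i\xi\arg t}$. This family is bounded and analytic on the strip $0\le\operatorname{Re}\xi\le1$. On $\operatorname{Re}\xi=0$, the number $t(\xi)$ is a positive real, and the operator contracts $L^\infty$. On $\operatorname{Re}\xi=1$, we have $\operatorname{Re}t(\xi)\ge0$, and it contracts $L^2$. Stein's interpolation theorem \citep{Ste56}, which also holds for Hilbert-valued functions, shows that it contracts $L^4$ at $\xi=1/2$.

Third, we map the unit disc into the region covered by \eqref{eq:sector}. Let $\chi(w)=(1-(1-w)^{1/3})^K$ for a large absolute integer $K$. If $|w|<1$, then $\nu=(1-w)^{1/3}$ satisfies $|\nu|<1.26$ and $|\arg\nu|<\pi/6$. There is an absolute $c>0$ such that $|\arg(-K\log(1-\nu))|\le\pi/4$ whenever $|\nu|\le c$. If $|\nu|>c$, then $|1-\nu|^2\le1-|\nu|(\sqrt3-|\nu|)\le1-0.4c$, and so $|\chi(w)|\le e^{-\pi}$ for $K$ large. Every nonzero number of modulus at most $e^{-\pi}$ has the form $e^{-t}$ with $|\arg t|\le\pi/4$. By \eqref{eq:sector} and continuity, $\|P_{\chi(w)}\psi\|_4\le1$ throughout the disc.

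Expand $P_{\chi(w)}\psi=\sum_{l\ge0}g_lw^l$. Cauchy's estimate gives $\|g_l\|_4\le1$. For $\delta\in(0,1)$, define $\varphi=\sum_{l\le q}(1-\delta)^lg_l$. The Taylor coefficients of $\chi$ are nonnegative, $\chi(0)=0$, and $\chi(1-\delta)\le1$. Thus, $\varphi$ is a combination of the terms $\psi_T$ with $|T|\le q$, with coefficients in $[0,1]$, and it has order $q$. Moreover,
\[
\|\varphi-P_{\chi(1-\delta)}\psi\|_4\le e^{-q\delta}/\delta,\qquad1-\chi(1-\delta)\le K\delta^{1/3}.
\]
Choose $\delta$ so that $8SK\delta^{1/3}=(\eta/2)^4$, and $q=\lceil\delta^{-1}\ln(2/(\delta\eta))\rceil$. With \eqref{eq:stable}, this gives $\|\varphi-\psi\|_4\le\eta$. Finally, $|\widetilde\varphi-\psi|\le|\varphi-\psi|$, since $\psi$ vanishes on the unavailable witnesses.
\end{proof}

\begin{theorem}\label{thm:product}
For product priors, with any number of actions, outcomes, and blocks, one can match:
\begin{enumerate}
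\item[(a)] all deterministic menus, of any size, in time $I^{O(\log(1/\epsilon))}$;
\item[(b)] all $S$-uniform menus, of any size, in time $I^{\poly(S/\epsilon)}$;
\item[(c)] all menus of $k$ randomized contracts in time $I^{\poly(\log(2k)/\epsilon)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $q$ from Lemma~\ref{lem:approx} with $\eta=\beta^2/10$. Let $J=H$ and $d=1$. Besides the contracts, the advice stores a number in $[-2^q,2^q]$ for each witness $h$, each set $T$ with $|T|\le q$, and each value of $\theta_T$. Each number is an affine function of a dedicated group of bits, in unary, with precision $\eta/(|H|(b+1)^q)$. Let $\varphi_h(\theta;z)$ be the sum, over $T$, of the numbers indexed by $(h,T,\theta_T)$. It is affine in $z$ and bounded by $(2b+2)^q$.

For each $h$ available to $\theta$, with actions $\avec$, the decoder sets
\[
\sigma^\theta_{h,\avec}(z)=\varphi_h(\theta;z)^2.
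\]
All other components are zero. This decoder does not depend on the benchmark, and $N$, $R$, and $Z$ are at most $I^{O(S+q)}\poly(1/\epsilon)$.

We show that it tracks every $S$-uniform $\Gamma$. Let slot $h$ hold an entry that attains the value of $h$, and store the rounded coefficients of the function from Lemma~\ref{lem:approx}. The error $e(\theta)=|\widetilde\varphi(\theta;z)-\psi(\theta)|$ has $L^4$ norm at most $2\eta$. By the Cauchy--Schwarz inequality,
\[
\sum_h\big|\widetilde\varphi_h(\theta;z)^2-\psi_h(\theta)^2\big|\le D(\theta):=2e(\theta)+e(\theta)^2,
\]
and $D$ has $L^2$ norm at most $4\eta+4\eta^2\le\beta^2$. Hence, $|\bar\sigma^\theta(z)-1|\le D(\theta)$, which gives condition (iii) of Definition~\ref{def:track}. Since $|w^\alpha|\le1$ and rounding costs at most $\beta$, we also have $W^\alpha_\theta(\sigma^\theta)(z)\ge V_\theta(\Gamma^\alpha)-\beta-D(\theta)$, which gives condition (ii). Theorem~\ref{thm:framework} now proves (a) and (b).

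For (c), let $S=\lceil\ln(2k)/\beta^2\rceil$. Given $\Gamma$ with $k$ entries, replace each entry with the uniform distribution over $S$ independent draws from it, and call the result $\widehat\Gamma$. For every $\theta$, Lemma~\ref{lem:sample}(i) shows that $V_\theta(\Gamma)$ and $V_\theta(\Gamma^\alpha)$ each change by at most $\beta$ in expectation. Therefore, some $\widehat\Gamma$ satisfies $\E_\theta\Delta_\theta(\widehat\Gamma)\ge\E_\theta\Delta_\theta(\Gamma)-2\alpha\ge U(\Gamma)-2\alpha$. The decoder tracks $\widehat\Gamma$, and Theorem~\ref{thm:framework} concludes the proof.
\end{proof}

\appendix

\section{Proofs Omitted From Section~\ref{sec:framework}}\label{app:compute}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
We use the fact that, over a convex body with known inner and outer balls, weak separation yields weak optimization in time polynomial in the input size and in the logarithm of the inverse accuracy \citep[Chapter~4]{GLS88}. Mixing the answer with the center of the inner ball makes it exactly feasible.

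\emph{Representation.} Represent $L$ by its values on the characters $\prod_{i\in T}(1-2z_i)$ with $|T|\le4d$. Each is a product of two characters of degree at most $2d$, and so these values are in $[-1,1]$. Given $L[1]=1$, membership in $\mathcal L$ is positive semidefiniteness of the moment matrix. That matrix is the identity for the uniform expectation, which is therefore the center of an inner ball of radius $1/\poly(Z)$.

Represent a message by Gram matrices in the basis of characters of degree at most $d$. These are positive semidefinite, with total trace at most $R$. Taking them all equal to a suitable multiple of the identity gives $\bar\sigma=1$. A ball of radius $1/\poly(Z)$ around this point consists of valid messages. For fixed $L\in\mathcal L$, the function $\rho(L,\cdot)$ is a convex quadratic. Hence, $\overline V(L,\theta)$ can be computed to any accuracy, together with a near-maximizer.

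\emph{Optimizing $L$.} We have $|W^t_\theta(\sigma)|\le\bar\sigma$ pointwise, and $\bar\sigma$ has average at most $R$. Thus, the Fourier coefficients of $W^t_\theta(\sigma)$ and of $(\bar\sigma-1)^2$ are at most $\poly(Z)$, and so are the range and the Lipschitz constant of $\Psi(\cdot,\theta)$. By Lemma~\ref{lem:sample}(ii), it suffices to maximize an empirical average of $\Psi$ up to $\alpha$. Its hypograph has a weak separation oracle. Given a point, first test whether $L\in\mathcal L$. If so, substitute near-maximizers for the maxima in $\overline V$. This gives an affine upper bound on the objective that is almost tight at $L$.

\emph{Running the menu.} By the regrouping argument of Lemma~\ref{lem:sound}, a favorite entry of $\theta$ in $M_L^\alpha$ is obtained by maximizing the affine function
\[
L[W^\alpha_\theta(\sigma)]+(1+\beta-L[\bar\sigma])\,u_\theta(\alpha r)
\]
over the valid messages. An entry within $\delta$ of the favorite one can thus be computed deterministically in time $\poly(Z,\log(1/\delta))$.

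Before doing so, we put the report in a canonical form. Using linear programming, keep the distinct actions whose utility equals $u_\theta$ on an open subset of $[0,1]^m$. Sort them, and pad the list by repetition. This preserves $u_\theta$, and types with the same function $u_\theta$ receive the same entry.

To absorb the error $\delta$, we mix in a strictly truthful menu, following \citet{NST12}. Given a report $\theta'$, draw $p$ uniformly from a grid in $[0,1]^m$, and let $v=u_{\theta'}(p)$. Offer $p$ with probability $v/2$, the constant payment $(1-v^2)/2$ with probability $1/2$, and the zero contract otherwise. With $u=u_\theta(p)$, type $\theta$ gets
\[
\tfrac14\,\E_p\big[1+u^2-(u-v)^2\big].
\]
If $u_\theta\ne u_{\theta'}$, their maximum difference is the value of a linear program of size $\poly(I)$, and so it is at least $2^{-\poly(I)}$. Both functions are $1$-Lipschitz. With a grid of step $2^{-\poly(I)}$, the misreport therefore loses at least some $\nu=2^{-\poly(I)}$.

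The final menu runs this lottery with probability $\alpha$. Otherwise, it uses the entry computed with $\delta=\min\{\beta,\alpha\nu\}$. A report with $u_{\theta'}=u_\theta$ changes nothing, and any other report gains at most $\delta-\alpha\nu\le0$. Hence, the menu is DSIC. By Lemma~\ref{lem:shift}, the computed entry yields at least $\Delta_\theta(M_L)-2\alpha$, and the mixing loses at most $2\alpha$.
\end{proof}

\section{Proofs Omitted From Section~\ref{sec:sqrt}}\label{app:max}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $\eta=\beta/4$, $G=\lceil\sqrt{2n/\eta}\rceil$, $\delta=\eta^2/(2G^2)$, and $K=\lceil2\eta^{-2}\ln(1/\delta)\rceil$.

For $t\in\{0,\eta,2\eta,\dots,1\}$, define $y_{a,t}=\Pr[\mathrm{Bin}(K,f_a)\ge(t-\eta/2)K]$. Both $y_{a,t}$ and $1-y_{a,t}$ are nonnegative combinations of the products $f_a^l(1-f_a)^{K-l}$, and so they are in $\Sigma_K$. The same holds for $Y_t=\frac1n\sum_ay_{a,t}$ and $1-Y_t$. By Hoeffding's inequality, $y_{a,t}\ge1-\delta$ if $f_a\ge t$, and $y_{a,t}\le\delta$ if $f_a\le t-\eta$.

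Define $g$ by
\[
g(\sin^2x)=1-\frac{\sin^2(Gx)}{G^2\sin^2x}.
\]
This is a polynomial of degree $G-1$ with rational coefficients. It maps $[0,1]$ to $[0,1]$, and it satisfies $g(0)=0$ and $1-g(y)\le1/(G^2y)$. Markov's inequality for polynomials gives $|g'|\le G^2$ on $[0,1]$. Thus, the polynomial $h(y)=g(y)/y$ has values in $[0,G^2]$ there.

By the Markov--Luk\'acs theorem \citep[Theorem~1.21.1]{Sze39}, a polynomial that is nonnegative on $[0,1]$ can be written as $P^2+y(1-y)Q^2$ or as $yP^2+(1-y)Q^2$, with no term exceeding its degree. It follows that $h(Y_t)$ and $1-g(Y_t)$ are in $\Sigma_{KG}$.

Consider the following process, with stages $t=1,1-\eta,\dots,0$. At stage $t$, it stops and selects $a$ with probability $y_{a,t}h(Y_t)/n$. It continues with the remaining probability, which is $1-g(Y_t)$. If it never stops, it selects the first action. Let $\pi_a$ be the total probability of selecting $a$. Then, $\sum_a\pi_a=1$ and $\pi_a\in\Sigma_d$ for $d=(1/\eta+1)K(G+1)$. The coefficients of $\pi_a$ are obtained by arithmetic on multilinear polynomials of degree at most $2d$.

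Fix $z$, and let $t^*$ be the largest stage with $t^*\le\max_af_a$. At each stage $t\ge t^*$, the probability of selecting some $a$ with $f_a\le t^*-\eta$ is at most $\delta G^2$. Over all these stages, this sums to at most $\eta$. Moreover, $Y_{t^*}\ge1/(2n)$, and so the process continues past stage $t^*$ with probability at most $2n/G^2\le\eta$. With probability at least $1-2\eta$, the selected action therefore satisfies $f_a>t^*-\eta\ge\max_{a'}f_{a'}-2\eta$. The expected loss is at most $4\eta=\beta$.
\end{proof}

\end{document}
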